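\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title{Cobordism maps of elementary Lefschetz fibrations via positivity of intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G. Chen showed that an elementary Lefschetz fibration induces a map on periodic Floer homology which counts holomorphic curves, and he computed this map in two ranges of degrees. We give a shorter proof of his theorem. By intersecting with a holomorphic section, we show that a holomorphic current of ECH index at most one is either a single curve or a sum of planes of degree one. The construction and the computation both follow from this. The hypothesis on the area of the fiber is not needed.
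\end{abstract}

\section{Introduction and main results}
Let $Y$ be a surface bundle over the circle and $\omega$ a closed $2$--form which is an area form on every fiber. The \emph{periodic Floer homology} $PFH_*(Y,\omega,Q)$ of Hutchings is built from sets of periodic orbits of total degree $Q$ and holomorphic curves in $\R\times Y$ \cite{H1,HS1,LT}. A Lefschetz fibration with boundary $Y$ should give a linear functional on this group, by counting holomorphic currents of ECH index zero. In general the count is undefined, because multiple covers can have negative ECH index \cite[\S5.5]{H3}. Chen \cite{C} proved that it is defined for the following fibrations.

\paragraph{Elementary Lefschetz fibrations}
An \emph{elementary Lefschetz fibration} $(X,\pi_X,\omega_X)$ is Seidel's fibration over the disk with a single critical point \cite{S}. Its boundary $(Y,\omega)$ is the mapping torus of a Dehn twist. As in \cite{C}, the fiber $F$ is closed of genus $g\ge2$, and the vanishing cycle is non--separating. Away from the twist, the monodromy is perturbed by a small Morse function $f_S$. The local minima of $f_S$ give elliptic orbits of degree one, which we call \emph{minima}. Two of them, $e_0$ and $e_1$, lie at the ends of the twist region. The others are denoted by $e_a$.

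\paragraph{Results}
The following is Theorem 1 of \cite{C}. The notation is explained in Section \ref{prelim}. We take $Q\ge1$, the other degrees being trivial.

\begin{thm}\label{main}
Suppose that $Q\neq g-1$. The following holds for generic $J$ in a neighborhood of $\mathcal J_h(X,\omega_X)$ in $\mathcal J_{tame}(X,\omega_X)$.
\begin{enumerate}[label=\textbf{\Alph*.}]
\item For each ECH generator $\alpha$ of degree $Q$, the set $\M_0(\alpha)$ of $J$--holomorphic currents of ECH index zero is finite. The signed count $\Phi(\alpha)=\#\M_0(\alpha)$ satisfies $\Phi\circ\partial=0$, and gives a homomorphism
\[
PFH(X,\omega_X)_J:\mathbb A(X)\otimes PFH_*(Y,\omega,Q)\to\Z,
\]
where $\mathbb A(X)=\Z[U]\otimes\Lambda^*H_1(X,\Z)$.
\item
\begin{itemize}
\item If $Q>g-1$, then $\Phi\big((\prod_a e_a^{m_a})e_0^{m_0}e_1^{m_1}\big)=1$, and $\Phi$ vanishes on all other ECH generators.
\item If $2Q\le g-1$, then the orbit sets $e_0^{m_0}e_1^{m_1}$ of degree $Q$ all represent the same class $e^Q$. The map $PFH(X,\omega_X)_J$ sends $e^Q$ to $1$, and the other Hutchings--Sullivan generators of $PFH_*(Y,\omega,Q)$ to $0$.
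\end{itemize}
\end{enumerate}
\end{thm}

\begin{remark}
In \cite{C} the map $\Phi$ is called $PFC(X,\omega_X)_J$, and it is also assumed that $\int_F\omega_X\ge Q+1$. We do not use this assumption.
\end{remark}

\paragraph{Earlier work}
The proof in \cite{C} has four main steps. It finds a closed formula for the ECH index, by locating the intersections of explicit perturbed surfaces and applying Bernshtein's theorem. It restricts the homology classes of curves by an energy estimate. It analyzes, case by case, the self--intersection number of \cite{H4}. Finally, it adapts Gerig's treatment \cite{G} of currents in which embedded curves and multiply covered planes occur together. Part A is proved separately for $Q>g-1$ and for $Q<g-1$.

The proof below needs none of these steps and treats part A in all degrees at once. It shares with \cite{C} the general theory recalled in Section \ref{review}, the use of Seidel's horizontal sections, and the calculation of $PFH_*(Y,\omega,Q)$ in \cite{HS1}, to which the last statement of the theorem refers.

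\paragraph{Idea of the proof}
Each relative homology class is a standard class plus $m$ copies of the fiber. The integer $m$ is an intersection number with a holomorphic section, so $m\ge0$ for every curve. The ECH index is a quadratic function here, and two components of a current contribute a cross term of at least $2$ as soon as one of them has $m\geq1$. So a current of index at most one is a single curve unless $m=0$. When $m=0$, the Fredholm index formula forces all components to be planes.

The integer $m$ is a version of the wrapping number of Hutchings and Sullivan \cite{HS1}, and the idea that it is nonnegative by positivity of intersections comes from their work; see also \cite{YZ}. Our treatment of the relative intersection number follows the toric calculations of \cite{CCFHR}. The planes are Gerig's special planes, and their sign is found as in \cite{G}.

\section{Preliminaries}\label{prelim}
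\subsection{Review of periodic Floer homology}\label{review}

\paragraph{Orbit sets and indices}
The Reeb vector field $R$ spans $\ker\omega$ and projects to $\partial_t$ on $S^1=\R/\Z$. An \emph{orbit set} is a formal product $\alpha=\prod\alpha_i^{n_i}$ of embedded periodic orbits. Its \emph{degree} is its intersection number with the fiber. It is an \emph{ECH generator} if no hyperbolic orbit is repeated.

Let $\tau$ trivialize the vertical tangent bundle along the orbits, and let $H_2(X,\alpha)$ be the set of relative homology classes with boundary $\alpha$. The ECH index of $Z\in H_2(X,\alpha)$, and the Fredholm index of a surface $C$ with ends at the (possibly iterated) orbits $\gamma_j$, are
\begin{align*}
I(Z)&=c_\tau(Z)+Q_\tau(Z,Z)+\sum_i\sum_{k=1}^{n_i}CZ_\tau(\alpha_i^k),\\
\ind(C)&=-\chi(C)+2c_\tau(C)+\sum_jCZ_\tau(\gamma_j).
\end{align*}
Here $c_\tau$ is the relative Chern number of $TX$. The symmetric bilinear pairing $Q_\tau(Z,Z')$ is the intersection number obtained after pushing the boundary of $Z'$ off in the direction $\tau$. For classes and surfaces in $\R\times Y$, the terms from negative ends are subtracted. The quantities $c_\tau$, $Q_\tau$ and $I$ are additive under concatenation, which we denote by $\#$.

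\paragraph{Almost complex structures}
Let $\Omega_X=\omega_X+\pi_X^*\omega_D$, with $\omega_D$ a large area form on the disk $D$, and let $\overline X=X\cup([0,\infty)\times Y)$ be the completion. The space $\mathcal J_{tame}(X,\omega_X)$, with the $C^\infty$ topology, consists of the $\Omega_X$--tame $J$ with the following properties. Near the critical point, $J$ is standard. On the end, $J$ is translation invariant, sends $\partial_s$ to $R$, and preserves the vertical bundle along the orbits of degree at most $Q$. Such a $J$ belongs to $\mathcal J_h(X,\omega_X)$ if it makes $\pi_X$ holomorphic and preserves the horizontal bundle, that is, the $\omega_X$--orthogonal complement of the fibers.

\paragraph{Holomorphic currents}
A \emph{curve} will always mean a connected, somewhere injective $J$--holomorphic curve of finite energy. A \emph{current} is a finite sum of curves, with repetitions allowed. All curves and currents have degree at most $Q$. We write $\M_i(\alpha)$ for the currents in $\overline X$ asymptotic to $\alpha$ with $I=i$, and $\M(Z)$ for those in the class $Z$. We write $\M_i(\beta,\alpha)$ for the currents in $\R\times Y$ from $\beta$ to $\alpha$ with $I=i$. Signs $\epsilon(\cC)$ come from the coherent orientations of \cite[\S9]{HT2}, with the canonical complex choice at elliptic orbits. A \emph{broken current} is a pair
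\[
(\cC_+,\cC_0)\in\M_1(\beta,\alpha)/\R\times\M_0(\alpha).
\]

We use the following general facts, for generic $J$.
\begin{enumerate}[label=(F\arabic*)]
\item \emph{Index inequality} (\cite{H1}, \cite[Theorem 4.15]{H2}, \cite[\S3]{H3}). Every curve $C$ is regular, and $0\le\ind(C)\le I(C)$. If $\ind(C)=I(C)$, then $C$ is embedded and the multiplicities of its ends are determined by its asymptotic orbit sets. In this case its negative ends at an orbit $e$ are simple if $CZ_\tau(e^k)=-1$ for all $k\le Q$. If $C\subset\overline X$ is asymptotic to an ECH generator, then $\ind(C)\equiv I(C)\pmod 2$.

\item \emph{Currents in $\R\times Y$} (\cite[\S2]{HS1}, \cite[\S7]{HT1}). These have $I\ge0$, with equality only for sums of trivial cylinders. A current with $I=1$ consists of trivial cylinders and one curve with $\ind=I=1$. Up to translation, only finitely many currents with $I=1$ satisfy a given bound on $\int\omega$.

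\item \emph{Intersections} (\cite[\S4]{H2}, \cite{Si}). Distinct curves satisfy
\[
Q_\tau(C,C')+\ell_+-\ell_-=C\cdot C'\ge0.
\]
Here $\ell_+$ (resp.\ $\ell_-$) is a sum of linking numbers, one for each pair of positive (resp.\ negative) ends of $C$ and $C'$ at covers $\gamma^k,\gamma^{k'}$ of the same orbit. Put $\mu=CZ_\tau(\gamma^k)/2$ and $\mu'=CZ_\tau(\gamma^{k'})/2$. The linking number is at most $\max(k'\lfloor\mu\rfloor,k\lfloor\mu'\rfloor)$ for positive ends, and at least $\min(k'\lceil\mu\rceil,k\lceil\mu'\rceil)$ for negative ends.

\item \emph{Compactness} (\cite{BEHWZ}). A sequence of curves in $\overline X$ of fixed class and topological type has a subsequence converging to a stable building of the same class. The building has one level in $\overline X$ and finitely many levels in $\R\times Y$.

\item \emph{Gluing} (\cite[Theorem 1.13 and \S7]{HT1}, \cite{HT2}). Let $(\cC_+,\cC_0)$ be a broken current such that $\beta$ is an ECH generator and $\cC_0$ is a single curve. The signed number of ends of $\M_1(\beta)$ at $(\cC_+,\cC_0)$, counted as in \cite[Definition 1.12]{HT1}, is $\epsilon(\cC_+)\epsilon(\cC_0)$ if $\alpha$ is an ECH generator, and $0$ otherwise.
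\end{enumerate}
Fact (F5) is the gluing theorem behind $\partial^2=0$. Hutchings and Taubes write it for two levels in a symplectization. We quote it in the form used for cobordism maps in \cite{C0,C,G}, and only for a connected embedded lower level.

\paragraph{Periodic Floer homology}
The chain complex is freely generated by the ECH generators of degree $Q$, and $\langle\partial\beta,\alpha\rangle=\#\M_1(\beta,\alpha)/\R$; see \cite[\S1.1]{LT}. As in embedded contact homology, its homology is a module over $\Z[U]\otimes\Lambda^*H_1(Y,\Z)$. The map $U$ counts currents with $I=2$ through a generic point, and a loop $\eta$ acts by counting currents with $I=1$ through $\{0\}\times\eta$ (\cite[\S3.8]{H3}, \cite[\S12.1]{HS2}).

\subsection{Elementary Lefschetz fibration}\label{model}
We write the model of \cite{S,C} in the coordinates $z=x_1+ix_2$ and $w=x_1-ix_2$, in which the projection $x_1^2+x_2^2$ becomes $\zeta=zw$. Put
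\[
x=\tfrac14(|z|^2-|w|^2),\qquad \theta_1=\tfrac1{2\pi}\arg z,\qquad \theta_2=\tfrac1{2\pi}\arg w,\qquad t=\theta_1+\theta_2 .
\]
On the star--shaped region $E=\{|zw|\le1,\ |x|\le\lambda\}$, let
\[
\theta_E=\tfrac14\Big(|z|^2d\theta_1+|w|^2d\theta_2-\kappa(|x|)\min(|z|^2,|w|^2)\,dt\Big),
\]
where the cutoff $\kappa$ is $0$ near $0$ and $1$ near $\lambda$. Then $\theta_E=x\,d\theta_1$ near $x=\lambda$, and $\theta_E=-x\,d\theta_2$ near $x=-\lambda$. So $(E,d\theta_E)$ can be glued along $|x|=\lambda$ to a product $(D\times S,\omega_S)$, where $S$ is a connected surface with two boundary circles. The result is $(X,\omega_X)$.

Up to homotopy, $X$ is $F$ with a disk attached along the vanishing cycle $V$. Since $V$ is non--separating, $H_2(X)=\Z[F]$ and $H_1(X)=H_1(F)/[V]$. The kernel of $H_1(Y)\to H_1(S^1)$ is the cokernel of $1-\phi_*$ on $H_1(F)$, where $\phi$ is the Dehn twist, and this is also $H_1(F)/[V]$. Thus the inclusion of $Y$ identifies this kernel with $H_1(X)$. In this way $PFH_*(Y,\omega,Q)$ is an $\mathbb A(X)$--module.

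\subsection{Periodic orbits}
On $Y\cap E$ we have $\theta_E=x\,d\theta_1-K(x)\,dt$, where $K'$ runs from $1$ to $0$. Hence
\[
R=K'(x)\,\partial_{\theta_1}+(1-K'(x))\,\partial_{\theta_2}.
\]
The data are chosen so that $K'$ is nonincreasing, with $K''<0$ where $0<K'<1$.

As in \cite{HS1,C}, the orbits of degree at most $Q$ are made nondegenerate by adding $d(\rho f\,dt)$ to $\omega_X$. Here $\rho$ is a cutoff function of $|\zeta|$, and $f$ is a small function on $Y$. It is a Morse--Bott perturbation near the tori of periodic orbits, and it equals a Morse function $f_S$ on $S^1\times S$. We count the product collars containing $e_0$ and $e_1$ as part of $S$. Two kinds of embedded orbits of degree at most $Q$ remain.
\begin{itemize}
\item \emph{Constant orbits} $S^1\times\{a\}$, of degree one, where $a$ is a critical point of $f_S$. We define $\tau$ by a fixed vector $v\in T_aS$. Then $CZ_\tau$ is the Morse index of $a$ minus one. The section $D\times\{a\}$ is horizontal, because $df_S(a)=0$.
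\item \emph{Twist orbits} $e_{p/q}$ and $h_{p/q}$, of degree $q\ge2$, for each reduced fraction $p/q\in(0,1)$ with $q\le Q$. They have the form
\begin{equation}\label{orbit}
\xi\mapsto(z_0\xi^p,\,w_0\xi^{q-p}),\qquad|\xi|=1,
\end{equation}
with $|z_0w_0|=1$. We define $\tau$ by the vector field $v=(iz,-iw)$. The unperturbed linearized flow is a clockwise shear, since $K''<0$. So $CZ_\tau$ is $-1$ for the elliptic orbit $e_{p/q}$ and $0$ for the hyperbolic orbit $h_{p/q}$ \cite[\S3]{HS1}.
\end{itemize}
Since $f$ is small, every iterate of degree at most $Q$ satisfies
\begin{equation}\label{cz}
CZ_\tau(\gamma^k)=CZ_\tau(\gamma)\ge-1 .
\end{equation}

\section{An estimate for the ECH index}
For a constant orbit $\gamma=S^1\times\{a\}$, let $Z_\gamma=[D\times\{a\}]$. For a twist orbit, let $Z_\gamma$ be the unique class in $H_2(E,\gamma)$. For an orbit set, put $Z_\alpha=\sum n_iZ_{\alpha_i}$. Given $Z\in H_2(X,\alpha)$, or a class $W$ in $\R\times Y$ from $\beta$ to $\alpha$, define the integer $m$ by
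\[
Z=Z_\alpha+m(Z)[F],\qquad W\#Z_\alpha=Z_\beta+m(W)[F].
\]
It is additive under sums and under concatenation.

\begin{lemma}\label{top}
If $\alpha$ has degree $q$, then $c_\tau(Z_\alpha)=q$. Moreover $Q_\tau(Z_\alpha,Z_{\alpha'})\ge0$, with equality if $\alpha'$ consists of constant orbits.
\end{lemma}
\begin{proof}
By linearity we may take $\alpha$ and $\alpha'$ to be embedded orbits $\gamma$ and $\gamma'$.

We compute $c_\tau$ with $J\in\mathcal J_h(X,\omega_X)$. Away from the critical point, $\det TX=\ker d\pi_X\otimes\pi_X^*TD$, and $\tau$ corresponds to $v\otimes\zeta\partial_\zeta$. The section $v\otimes\partial_\zeta$ has no zeros on $D\times\{a\}$ or on $E\setminus\{0\}$. Near the origin it equals $v\wedge w^{-1}\partial_z=i\,\partial_z\wedge\partial_w$, so it extends over $E$ without zeros. Hence $c_\tau(Z_\gamma)$ is the winding number of $\zeta$ along $\gamma$, which is $q$.

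If one of the orbits is constant, its push--off bounds a disk $D\times\{a'\}$ which misses the other class. So $Q_\tau=0$. If both are twist orbits, we may compute $Q_\tau$ with any spanning surfaces in the contractible region $\{|zw|\le1\}\supset E$. The flow of $v$ pushes $\gamma'$ to another loop of the form (\ref{orbit}), disjoint from $\gamma$. Both loops bound holomorphic disks in this region, given by (\ref{orbit}) with $|\xi|\le1$. Holomorphic disks with disjoint boundaries intersect nonnegatively.
\end{proof}

Let $Z\in H_2(X,\alpha)$ and $Z'\in H_2(X,\alpha')$ have degrees $q$ and $q'$. We have $c_1(TX)[F]=2-2g$, $F\cdot F=0$ and $Z\cdot F=q$. So Lemma \ref{top} and (\ref{cz}) give
\begin{gather}
Q_\tau(Z,Z')\ge m(Z)q'+m(Z')q,\label{pair}\\
I(Z)=I(Z_\alpha)+2m(Z)(q+1-g),\qquad I(Z_\alpha)\ge0.\label{shift}
\end{gather}
For the last inequality, note that $I(Z_\alpha)$ has at most $q$ Conley--Zehnder terms. If $\gamma$ is a constant orbit, then Lemma \ref{top} and additivity under concatenation give
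\begin{equation}\label{wrap}
m(Z)=Q_\tau(Z,Z_\gamma),\qquad m(W)=Q_\tau(W,\R\times\gamma).
\end{equation}
By (\ref{cz}), the Conley--Zehnder term of $I$ is linear in the orbit set. So in total degree at most $Q$, both in $X$ and in $\R\times Y$,
\begin{equation}\label{quad}
I(Z+Z')=I(Z)+I(Z')+2Q_\tau(Z,Z').
\end{equation}

\begin{lemma}\label{fred}
Let $C$ be a connected surface in $\overline X$, not necessarily holomorphic, asymptotic to an orbit set of degree $q$ with $1\le q\le Q$. Suppose that $m(C)=0$ and $\ind(C)\le1$. Then $q=1$, and $C$ is a plane asymptotic to a constant orbit of Morse index $\ind(C)$.
\end{lemma}
\begin{proof}
Since $c_\tau(C)=q$, we have
\[
\ind(C)=2\operatorname{genus}(C)+2(q-1)+\sum_j\big(1+CZ_\tau(\gamma_j)\big).
\]
All terms are nonnegative, so the first two vanish. Orbits of degree one are constant.
\end{proof}

\section{Proof of the main results}
\subsection{Intersection constraint}

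\begin{lemma}\label{plane}
There is a neighborhood $\mathcal U$ of $\mathcal J_h(X,\omega_X)$ such that for every $J\in\mathcal U$ and every minimum $e$, the class $Z_e$ contains a regular $J$--holomorphic plane $P_e$ of index $0$ and sign $+1$.
\end{lemma}
\begin{proof}
By the implicit function theorem the property is open in $J$, so let $J\in\mathcal J_h(X,\omega_X)$. The horizontal section asymptotic to $e$ is an embedded holomorphic plane of index $-1+2-1=0$, and $\tau$ extends over its normal bundle. We apply automatic transversality \cite{W}. A nonzero element of the kernel of the normal operator would have only positive zeros, but its winding number at infinity would be at most $\lfloor CZ_\tau(e)/2\rfloor=-1$. So the operator is invertible. The same argument applies to every Cauchy--Riemann operator on this bundle with asymptotic index $-1$. Hence the operator can be deformed through isomorphisms to a complex linear one, and the sign is $+1$.
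\end{proof}

From now on $J\in\mathcal U$ is generic. Then there are no closed curves in $\overline X$ or in $\R\times Y$. Indeed, a closed curve has positive area, so its class in $H_2(X)$ is $m[F]$ with $m>0$. Its ECH index $m(2-2g)$ is negative, contrary to (F1). Thus every curve has degree at least one.

\begin{lemma}\label{pos}
Every curve $C$ in $\overline X$ or $\R\times Y$ has $m(C)\ge0$. For each minimum $e$, the only curve in the class $Z_e$ is $P_e$.
\end{lemma}
\begin{proof}
Let $e$ be a minimum. Let $P$ be $P_e$ or $\R\times e$, according to where $C$ lies. If $C=P$, then $m(C)=0$. Otherwise apply (F3) to $C$ and $P$. Since $CZ_\tau(e^k)=-1$, we have $\ell_-\ge0$, and each positive end of $C$ at a cover of $e$ contributes at most $-1$ to $\ell_+$. By (\ref{wrap}),
\[
m(C)=Q_\tau(C,P)\ge-\ell_+\ge\#\{\text{positive ends of $C$ at covers of $e$}\}.
\]
Both statements follow.
\end{proof}

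\begin{prop}\label{dich}
Every current $\cC$ in $\overline X$ has $I(\cC)\ge0$. Moreover:
\begin{enumerate}
\item If $I(\cC)\le1$ and $m(\cC)\ge1$, then $\cC$ is a single curve, with multiplicity one.
\item $I(\cC)=m(\cC)=0$ if and only if $\cC$ is a sum of planes $P_e$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\cC=C_1+\dots+C_r$, with repetitions. Each $C_i$ has degree $q_i\ge1$ and $m_i=m(C_i)\ge0$. By (\ref{quad}), (\ref{pair}) and (F1),
\[
I(\cC)\ \ge\ \sum_i\ind(C_i)+2\sum_{i<j}(m_iq_j+m_jq_i),
\]
and all terms on the right are nonnegative. If $r\ge2$ and some $m_i\ge1$, the right side is at least $2$. This proves the first item. If $I(\cC)=m(\cC)=0$, then $\ind(C_i)=m_i=0$ for all $i$. So each $C_i$ is some $P_e$, by Lemmas \ref{fred} and \ref{pos}. The converse follows from Lemma \ref{top}.
\end{proof}

\subsection{Cobordism maps}
Let $Z\in H_2(X,\beta)$, where either $I(Z)=0$, or $I(Z)=1$ and $\beta$ is an ECH generator. Call $Z$ \emph{indecomposable} if $m(Z)\ge1$ or $\beta$ has degree one. In this case every element of $\M(Z)$ is a single curve, by Proposition \ref{dich} or by its degree. By (F1), these curves have $\ind=I(Z)$, and they all have the same ends. So $\M(Z)$ is an oriented manifold of dimension $I(Z)$. By the formula for $\ind$, its elements have a common Euler characteristic $\chi(Z)$.

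Suppose that a sequence in $\M(Z)$ converges to a building as in (F4). Then
\begin{equation}\label{euler}
\chi(Z)=\sum_\Sigma\chi(\Sigma),
\end{equation}
where $\Sigma$ runs over the components of the building, with punctures and nodal points removed. By stability, each constant component contributes a negative amount to (\ref{euler}). So does each level whose underlying current consists of trivial cylinders. Removing a nodal point also lowers the sum.

\begin{lemma}\label{limit}
Let $Z$ be indecomposable. If $I(Z)=0$, then $\M(Z)$ is finite. If $I(Z)=1$, then each sequence in $\M(Z)$ has a subsequence which converges either in $\M(Z)$, or to a building whose levels form a broken current once the levels covering trivial cylinders are discarded.
\end{lemma}
\begin{proof}
Pass to a limit building by (F4). The ECH indices of its levels add up to $I(Z)$, and they are nonnegative by (F2) and Proposition \ref{dich}. If some level in $\R\times Y$ has positive index, then $I(Z)=1$ and we obtain a broken current.

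Otherwise all levels in $\R\times Y$ cover trivial cylinders. The current in $\overline X$ then has class $Z$, so it is a single curve with Euler characteristic $\chi(Z)$. By (\ref{euler}) there are no other levels, no constant components and no nodes. So the subsequence converges in $\M(Z)$. In particular, $\M(Z)$ is a compact $0$--manifold when $I(Z)=0$.
\end{proof}

\paragraph{Proof of part A of Theorem \ref{main}}
\begin{proof}
If $I(Z)=0$, then $\M(Z)$ is finite. Indeed, it is empty for $m(Z)<0$, it has at most one element for $m(Z)=0$ by Proposition \ref{dich}, and Lemma \ref{limit} applies for $m(Z)\ge1$. Since $Q\ne g-1$, an orbit set of degree $Q$ bounds at most one class of each index, by (\ref{shift}). So $\Phi$ is defined.

Now let $\beta$ be an ECH generator of degree $q\le Q$, and let $Z\in H_2(X,\beta)$ have $I(Z)=1$. Both levels of a broken current of total class $Z$ have $0\le m\le m(Z)$. This bounds $\int_{\cC_+}\omega$ and leaves finitely many classes for $\cC_0$, so there are finitely many such broken currents. Let $n(Z)$ be the sum of $\epsilon(\cC_+)\epsilon(\cC_0)$ over those whose middle orbit set $\alpha$ is an ECH generator. To prove $\Phi\circ\partial=0$, we show that $n(Z)=0$. This is clear if $m(Z)<0$.

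\emph{Case 1: $Z$ is indecomposable.} By Lemma \ref{limit}, all ends of the oriented $1$--manifold $\M(Z)$ lie at broken currents $(\cC_+,\cC_0)$. Their total signed number is zero. So it suffices to check that each broken current contributes equally to this number and to $n(Z)$. If $\cC_0$ is a single curve, this is (F5).

Otherwise, by Proposition \ref{dich}, $\cC_0$ is a sum of $q\ge2$ planes $P_e$. Then $\alpha$ is a product of minima, hence an ECH generator, and $m(\cC_+)=m(Z)\ge1$. Suppose that $\cC_+$ contains $d$ trivial cylinders. These lie over minima, so (F2), (\ref{wrap}) and (\ref{quad}) give
\[
1=I(\cC_+)=1+2d\,m(Z).
\]
Thus $d=0$, and $\cC_+$ is a single curve. By (F1) it has $q$ simple negative ends. Capping each of them with a plane $P_e$ gives a building $B$ of Fredholm index one. It has the same class and the same positive ends as the curves in $\M(Z)$, so
\[
\chi(Z)=\chi(\cC_+)+q.
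\]
Consider any limit building over $(\cC_+,\cC_0)$. Its level in $\overline X$ has at most $q$ nonconstant components, each with $\chi\le1$. So (\ref{euler}) forces this level to consist of $q$ planes of degree one, and excludes nodes, constant components and extra levels. Hence the building is $B$. The components of $B$ are regular and are matched along simple orbits. Ordinary gluing therefore gives exactly one end of $\M(Z)$ at $B$, with sign $\epsilon(\cC_+)\epsilon(\cC_0)$.

\emph{Case 2: $m(Z)=0$.} We may assume that a broken current of class $Z$ exists. Both levels of any such broken current have $m=0$. So $\cC_0$ is a sum of planes $P_e$, and $\alpha$ is a product of minima. Let $C$ be the nontrivial curve in $\cC_+$. Its negative ends are simple by (F1). Capping them with planes gives a connected surface with $m=0$ and $\ind=1$. By Lemma \ref{fred}, $C$ is a cylinder whose positive end is the constant orbit $h$ at a saddle point. Hence $\beta=h\beta'$, where $\beta'$ is a product of minima, and this factorization depends only on $\beta$.

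Deleting the trivial cylinders and planes over $\beta'$ gives a broken current of class $Z_h$. Conversely, we can add them to any broken current of class $Z_h$ without changing the index of either level, by (\ref{wrap}) and (\ref{quad}). This bijection preserves signs, because the orbits in $\beta'$ are elliptic and $\epsilon(P_e)=1$. So $n(Z)=n(Z_h)$. Since $h$ has degree one, $n(Z_h)=0$ by Case 1.

Thus $\Phi$ descends to homology. Using the module structure from Section \ref{model}, we put
\[
PFH(X,\omega_X)_J(a\otimes y)=\Phi(a\cdot y),\qquad a\in\mathbb A(X).
\]
This counts $J$--holomorphic currents, with the point and loop constraints given by $a$ imposed in levels over the cylindrical end.
\end{proof}

\paragraph{Proof of part B of Theorem \ref{main}}
\begin{proof}
Put $N=2(g-1-Q)$. By (\ref{shift}) and Lemma \ref{pos}, a current $\cC\in\M_0(\alpha)$ satisfies
\begin{equation}\label{grade}
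0\le I(Z_\alpha)=m(\cC)N,\qquad m(\cC)\ge0.
\end{equation}
By Proposition \ref{dich} and Lemma \ref{plane}, the currents with $m=0$ contribute $1$ to $\Phi(\alpha)$ if $\alpha$ is a product of minima, and $0$ otherwise.
\begin{itemize}
\item If $Q>g-1$, then $N<0$, and (\ref{grade}) forces $m(\cC)=0$. This proves the first statement.

\item If $2Q\le g-1$, then $N\ge2Q>0$. A product of minima $\alpha$ has $I(Z_\alpha)=0$. So (\ref{grade}) again forces $m(\cC)=0$, and $\Phi(\alpha)=1$. Such an $\alpha$ is a cycle, since a current $\cC_+\in\M_1(\alpha,\alpha')$ would give $I(Z_{\alpha'})=-1-m(\cC_+)N<0$.

Grade the chain complex by $I(Z_\alpha)$ modulo $N$. By (\ref{shift}) and additivity, this is the usual relative grading, normalized so that $e_0^Q$ has grading $0$. By (\ref{grade}), $\Phi$ vanishes outside grading $0$.

The generators in the statement are those of \cite[Theorem 5.3]{HS1}, with $f_S$ chosen as in its proof. For $g\ge2Q+1$, that theorem gives a basis of $PFH_*(Y,\omega,Q)$ consisting of $e^Q=[e_0^Q]$ and homogeneous classes whose indices relative to $e_0^Q$ lie in $\{1,\dots,2Q-1\}$. (See \cite[\S1]{HS1} for integer coefficients.) These indices are nonzero modulo $N$, so $\Phi$ vanishes on every generator except $e^Q$. Finally, each $[e_0^{m_0}e_1^{m_1}]$ has grading $0$, so it is a multiple of $e^Q$. The multiple is $1$, because $\Phi$ equals $1$ on both classes.\qedhere
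\end{itemize}
\end{proof}

\begin{remark}
If $Q>g-1$, then by (\ref{shift}) a class of degree $Q$ with $m\ge1$ has $I\ge2$. So Case 1 is needed only in degree one, where (F5) is ordinary gluing along a simple orbit. In this range the proof of $\Phi\circ\partial=0$ uses no obstruction bundle gluing.
\end{remark}

\end{document}
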